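\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cO}{\mathfrak{o}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}

\title[On the degenerate Whittaker space for $\GL_4(\cO_2)$]{A short proof of Prasad's conjecture on the degenerate Whittaker space for $\GL_4(\cO_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Degenerate Whittaker space, Prasad's conjecture, Pairs of matrices}
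\subjclass[2020]{Primary: 20G25, Secondary: 20C15, 15A21}

\begin{document}

\begin{abstract}
Let $\cO_2$ be the length two quotient of the ring of integers of a non-Archimedean local field. Parashar and Patel proved that the degenerate Whittaker space of a strongly cuspidal representation of $\GL_4(\cO_2)$ is induced from a character of the unramified torus of $\GL_2(\cO_2)$, as conjectured by Prasad, and that it is multiplicity free. We give a short proof of both results. It rests on the fact that a conic over a finite field has a rational point, and it also covers residue characteristic $2$.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:1}

Let $F$ be a non-Archimedean local field with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\F_q$. For $l\geq 1$ put $\cO_l=\cO/(\varpi^l)$, and fix an additive character $\psi_0$ of $\cO_l$ which is non-trivial on $\varpi^{l-1}\cO_l$. Consider the following subgroup of $\GL_{2n}(\cO_l)$ and its character:
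\[
N=\left\{\begin{pmatrix} I&X\\ 0&I\end{pmatrix}: X\in M_n(\cO_l)\right\},
\qquad
\psi\begin{pmatrix} I&X\\ 0&I\end{pmatrix}=\psi_0(\tr X).
\]
The \emph{degenerate Whittaker space} $\pi_{N,\psi}$ of a representation $\pi$ of $\GL_{2n}(\cO_l)$ is the $\psi$-eigenspace of $N$ in $\pi$. The group $\GL_n(\cO_l)$, embedded by $g\mapsto \mathrm{diag}(g,g)$, normalises $N$ and fixes $\psi$. So it acts on $\pi_{N,\psi}$, and the problem is to identify this representation.

For $l=1$ and $\pi$ the cuspidal representation attached to a character $\theta$ of $\F_{q^{2n}}^\times$, D.~Prasad \cite[Theorem 1]{Prasad} showed by a character computation that $\pi_{N,\psi}$ is induced from $\theta|_{\F_{q^n}^\times}$. Other unipotent radicals and characters over finite fields are treated by Gorodetsky-Hazan \cite{GH} and Balasubramanian-Kaipa-Khurana \cite{BKK}. For $l>1$, the case $n=1$ is due to Patel-Singla \cite{PS}.

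To state the expected answer in general, let $\mathfrak{O}\subset\mathcal{O}$ be the rings of integers of the unramified extensions of $F$ of degrees $n$ and $2n$. Let $\mathfrak{O}_l\subset\mathcal{O}_l$ be their quotients by $\varpi^l$. A choice of bases embeds $\mathfrak{O}_l^\times$ in $\GL_n(\cO_l)$ and $\mathcal{O}_l^\times$ in $\GL_{2n}(\cO_l)$. The strongly cuspidal representations of $\GL_{2n}(\cO_l)$ correspond to the Galois orbits of strongly primitive characters of $\mathcal{O}_l^\times$ \cite[Theorem B]{AOPS}. The following is recorded in \cite[Conjecture 1.4]{PP}.

\begin{conjecture}[Prasad]\label{conjecture}
If $\pi$ is the strongly cuspidal representation of $\GL_{2n}(\cO_l)$ attached to a strongly primitive character $\theta$ of $\mathcal{O}_l^\times$, then
\[
\pi_{N,\psi}\cong \Pi:=\Ind_{\mathfrak{O}_l^\times}^{\GL_n(\cO_l)}\bigl(\theta|_{\mathfrak{O}_l^\times}\bigr).
\]
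\end{conjecture}

The purpose of this paper is to give short proofs of the next two theorems.

\begin{theorem}\label{main}
Conjecture \ref{conjecture} holds when $n=l=2$.
\end{theorem}

\begin{theorem}\label{multone}
For every strongly cuspidal representation $\pi$ of $\GL_4(\cO_2)$, each irreducible representation of $\GL_2(\cO_2)$ occurs at most once in $\pi_{N,\psi}$.
\end{theorem}

Both are due to Parashar-Patel \cite[Theorems 1.5 and 1.6]{PP}, who take $F$ unramified over $\mathbb{Q}_p$ or $\F_p((t))$ with $p$ odd. We need no such restriction. Their proof, the only earlier one we know, starts from explicit double coset representatives in $\GL_4(\F_q)$. It computes the dimension and the character of each Mackey summand, and separates the summands by polynomial identities. It then finds the multiplicities in $\Pi$ of the three types of regular representations of $\GL_2(\cO_2)$, one type at a time.

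We observe instead that $\pi_{N,\psi}$ is a direct sum of lines indexed by the pairs $(S,R)$ of $2\times 2$ matrices over $\F_q$ satisfying
\[
\det(t^2I-tS+R)=f(t),
\]
where $f$ is an irreducible quartic determined by $\theta$. The group $\GL_2(\cO_2)$ permutes these lines by conjugating the pairs. Such a pair is determined up to conjugacy by the five coefficients of the conic $\det(uI+vS+wR)$. The polynomial $f$ imposes four linear conditions on them and leaves $\det S$ free. So there is one orbit for each element of $\F_q$, and $\pi_{N,\psi}$ is a sum of $q$ induced representations. The same $q$ summands are visible in $\Pi$. No character values or classification of irreducible representations are needed, and Theorem \ref{multone} becomes a consequence of Theorem \ref{main} rather than a step in its proof.

Several ingredients are not new. The plan of decomposing both sides along the characters of the congruence subgroup comes from \cite{PP}. So does the fact that a determinant separates the summands: up to conjugacy, $S$ is the matrix $\mathcal{B}_\delta$ of \cite[Theorem 6.6]{PP}. The representations $\rho_d$ below also appear in the sequel \cite{PP2}, which deals with induced representations $\pi$. We use no result of these two papers. The classification of irreducible pairs of $2\times2$ matrices by five invariants is classical (see \cite{Friedland, Florentino}), and we prove the version we need. The pencil of conics attached to a quartic is classical too. Block companion matrices with a given irreducible characteristic polynomial have been studied for other purposes, for instance in \cite{GR}. The proof of Theorem \ref{multone} is Gelfand's trick.

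The paper is arranged as follows. Section \ref{Sec:2} recalls the construction of $\pi$, and Section \ref{Sec:3} classifies the pairs $(S,R)$. We decompose $\pi_{N,\psi}$ in Section \ref{Sec:4} and $\Pi$ in Section \ref{Sec:5}, where the two theorems are deduced.

\section{Preliminaries}\label{Sec:2}

From now on $n=l=2$. We write $G=\GL_4(\cO_2)$ and $H=\GL_2(\cO_2)$, with $H$ embedded diagonally in $G$. Their common centre is $Z=\cO_2^\times$, and their congruence subgroups are $K=I+\varpi M_4(\cO_2)$ and $J=I+\varpi M_2(\cO_2)$. We put $T=\mathfrak{O}_2^\times$. A bar denotes reduction modulo $\varpi$. Since $\varpi a$ depends only on $\bar a$, we also write $\varpi a$ when $a$ is given only modulo $\varpi$.

\subsection{Characters of the congruence subgroups}
The groups $K$ and $J$ are abelian. Their characters are
\[
\phi_y(I+\varpi A)=\psi_0(\varpi\tr(yA)),
\]
indexed bijectively by $y\in M_4(\F_q)$ and $y\in M_2(\F_q)$ respectively. We have $\phi_y(g^{-1}kg)=\phi_{\bar gy\bar g^{-1}}(k)$. So in any representation, an element $g$ carries the $\phi_y$-eigenspace onto the $\phi_{\bar gy\bar g^{-1}}$-eigenspace.

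We use the usual description of induction: a direct sum of lines which a finite group permutes transitively is the representation induced from the character by which the stabiliser of one line acts on that line.

\subsection{Strongly cuspidal representations}
Given a character $\theta$ of $\mathcal{O}_2^\times$, there is a unique $x\in\F_{q^4}$ such that
\begin{equation}\label{theta}
\theta(1+\varpi a)=\psi_0\bigl(\varpi\tr_{\F_{q^4}|\F_q}(xa)\bigr)\qquad (a\in\F_{q^4}).
\end{equation}
One calls $\theta$ \emph{strongly primitive} if this character of $\F_{q^4}$ does not factor through the trace to a proper subfield, that is, if $\F_q(x)=\F_{q^4}$. We fix such a $\theta$ and write the minimal polynomials of $x$ over $\F_q$ and over $\F_{q^2}$ as
\[
f(t)=t^4-c_1t^3+c_2t^2-c_3t+c_4\qquad\text{and}\qquad t^2-st+r.
\]

Embed $\mathcal{O}_2$ in $M_4(\cO_2)$ by means of an $\cO_2$-basis. The character $\phi_x$ of $K$ is fixed by $\mathcal{O}_2^\times$, and it agrees with $\theta$ on $\mathcal{O}_2^\times\cap K$. Hence the two combine to a character $\theta\phi_x$ of $\mathcal{O}_2^\times K$. The strongly cuspidal representation attached to $\theta$ is by definition
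\[
(\pi,V)=\Ind_{\mathcal{O}_2^\times K}^{G}(\theta\phi_x),
\]
and all strongly cuspidal representations of $G$ arise in this way \cite[Theorem B and Section 5]{AOPS}.

The centraliser of $x$ in $\GL_4(\F_q)$ is $\F_{q^4}^\times$. Since $f$ is irreducible, the conjugates of $x$ are all the matrices with characteristic polynomial $f$. Therefore
\begin{equation}\label{lines}
V=\bigoplus_{y\in M_4(\F_q),\ \det(tI-y)=f(t)}V_y ,
\end{equation}
where $V_y$ is a line on which $K$ acts by $\phi_y$. The group $\mathcal{O}_2^\times$ acts on $V_x$ by $\theta$, and $Z$ acts on all of $V$ by $\theta$.

\subsection{Choice of bases}
Changing bases does not affect the isomorphism classes of $\pi$ and $\Pi$. We take any basis $e_1,e_2$ of $\mathfrak{O}_2$, and the basis $e_1,e_2,\tilde xe_1,\tilde xe_2$ of $\mathcal{O}_2$, where $\tilde x$ lifts $x$. Then the embeddings $T\subset H\subset G$ and $T\subset\mathcal{O}_2^\times\subset G$ coincide. Moreover, viewing $\F_{q^2}$ inside $M_2(\F_q)$, we have
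\begin{equation}\label{xmatrix}
x=\begin{pmatrix}0&-r\\ I&s\end{pmatrix}.
\end{equation}

Let $\sigma\colon a\mapsto a^\sigma$ be the Galois conjugation of $\mathfrak{O}_2$ over $\cO_2$, regarded as an element of $H$. Then $M_2(\F_q)=\F_{q^2}\oplus\F_{q^2}\sigma$, and hence $M_2(\cO_2)=\mathfrak{O}_2\oplus\mathfrak{O}_2\sigma$. For $a,b\in\F_{q^2}$, the map $a+b\sigma\colon z\mapsto az+bz^q$ has matrix $\left(\begin{smallmatrix}a&b\\ b^q&a^q\end{smallmatrix}\right)$ in the coordinates $(z,z^q)$. Thus
\begin{align}
&\tr(a+b\sigma)=a+a^q,\qquad \det(a+b\sigma)=a^{q+1}-b^{q+1},\label{trdet}\\
&\det(t^2I-ta+b)=(t^2-at+b)(t^2-a^qt+b^q).\label{norm}
\end{align}

\begin{notation}
Put $d_0=\det s=s^{q+1}$, and note that $\tr s=c_1$.
\begin{enumerate}[label=(\alph*)]
\item Since $s=\tr_{\F_{q^4}|\F_{q^2}}(x)$, equation \eqref{theta} gives $\theta=\phi_s$ on $T\cap J$. We set
\[
\tau=\Ind_{TJ}^{H}(\theta\phi_s).
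\]
\item For $d\in\F_q$, the non-scalar matrices $B\in M_2(\F_q)$ with trace $c_1$ and determinant $d$ form one conjugacy class. By \eqref{theta}, $\theta=\phi_B$ on $Z\cap J$ for such $B$. We set
\[
\rho_d=\Ind_{ZJ}^{H}(\theta\phi_B),
\]
which up to isomorphism does not depend on the choice of $B$.
\end{enumerate}
\end{notation}

\section{Conjugacy classes of pairs $(S,R)$}\label{Sec:3}

The group $\GL_2(\F_q)$ acts on pairs in $M_2(\F_q)$ by simultaneous conjugation. Call a pair \emph{irreducible} if its members have no common eigenvector in $\F_q^2$.

\begin{lemma}\label{conic}
Let $Q(u,v,w)$ be a quadratic form over $\F_q$ with $Q(1,0,0)=1$. Then there is a pair $(S,R)$ with $\det(uI+vS+wR)=Q(u,v,w)$, and any two irreducible pairs with this property are conjugate.
\end{lemma}

\begin{proof}
The assertion concerns the linear maps $\F_q^3\to M_2(\F_q)$ which send $(1,0,0)$ to $I$. So we may make any linear change of variables fixing $(1,0,0)$. By Chevalley's theorem, a quadratic form in three variables over a finite field has a non-trivial zero \cite[Chapter I, \S2]{Serre}. A non-trivial zero of $Q$ is not a multiple of $(1,0,0)$, so we may assume that $Q(0,1,0)=0$. Now
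\[
S=\begin{pmatrix}0&\alpha\\0&\beta\end{pmatrix},\quad
R=\begin{pmatrix}0&\gamma\\1&\delta\end{pmatrix}
\]
give
\[
\det(uI+vS+wR)=u^2+\beta uv+\delta uw-\alpha vw-\gamma w^2 .
\]
Hence exactly one pair of this shape yields $Q$.

If $(S,R)$ is any irreducible pair yielding $Q$, then $\det S=Q(0,1,0)=0$. Choose $e\neq0$ with $Se=0$. By irreducibility $e,Re$ is a basis, and in this basis the pair has the above shape.
\end{proof}

We apply the lemma to the set
\[
\mathcal{X}=\{(S,R)\in M_2(\F_q)\times M_2(\F_q): \det(t^2I-tS+R)=f(t)\}.
\]
Every pair in $\mathcal{X}$ is irreducible, because a common eigenvector would factor $f$ into two quadratics over $\F_q$.

\begin{proposition}\label{orbits}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Every $(S,R)\in\mathcal{X}$ has $\tr S=c_1$. For each $d\in\F_q$, the pairs in $\mathcal{X}$ with $\det S=d$ form exactly one conjugacy class $\mathcal{X}_d$.
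\item The class $\mathcal{X}_{d_0}$ contains $(s,r)$, whose stabiliser is $\F_{q^2}^\times$.
\item If $d\neq d_0$ and $(S,R)\in\mathcal{X}_d$, then $S$ is non-scalar and the stabiliser of $(S,R)$ is $\F_q^\times$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The quadratic forms $Q$ satisfying $Q(t^2,-t,1)=f(t)$ are
\[
Q_d=u^2+c_1uv+c_2uw+c_3vw+c_4w^2+d\,(v^2-uw),\qquad d\in\F_q .
\]
In $\det(uI+vS+wR)$ the coefficients of $uv$ and $v^2$ are $\tr S$ and $\det S$. So $\mathcal{X}_d$ is the set of pairs with $\det(uI+vS+wR)=Q_d$, and these have $\tr S=c_1$. Now apply Lemma \ref{conic}.

(b) By \eqref{norm}, $\det(t^2I-ts+r)$ is a monic quartic over $\F_q$ vanishing at $x$, so it equals $f$. As $x$ has degree $4$, the elements $s,r$ generate $\F_{q^2}$, which is its own centraliser in $M_2(\F_q)$.

(c) If either assertion fails, some non-scalar $g\in M_2(\F_q)$ commutes with both $S$ and $R$. (If $S$ is scalar, take $g=R$, which is non-scalar by irreducibility.) The centraliser of $g$ is $\F_q[g]$, so $S,R\in\F_q[g]$. By irreducibility $g$ has no eigenvector in $\F_q^2$, so $\F_q[g]$ is a quadratic field. After conjugation we may therefore assume that $S,R\in\F_{q^2}$. Then \eqref{norm} gives
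\[
f(t)=(t^2-St+R)(t^2-S^qt+R^q).
\]
One of the factors vanishes at $x$ and so equals $t^2-st+r$. Hence $d=S^{q+1}=s^{q+1}=d_0$, a contradiction.
\end{proof}

\section{A description of $\pi_{N,\psi}$}\label{Sec:4}

The block companion matrix
\[
y(S,R)=\begin{pmatrix}0&-R\\ I&S\end{pmatrix}
\]
has characteristic polynomial $\det(t^2I-tS+R)$. In view of \eqref{lines}, we can form the subspace
\[
W=\bigoplus_{(S,R)\in\mathcal{X}}V_{y(S,R)}
\]
of $V$. It is stable under $H$, which permutes its lines by conjugating the pairs $(S,R)$.

\begin{lemma}\label{companion}
As representations of $H$, we have $\pi_{N,\psi}\cong W$.
\end{lemma}

\begin{proof}
Put $N_1=N\cap K$. If $y=\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)$, then $\left(\begin{smallmatrix}I&\varpi X\\ 0&I\end{smallmatrix}\right)\in N_1$ acts on $V_y$ by $\psi_0(\varpi\tr(CX))$. So the $\psi$-eigenspace of $N_1$, which contains $\pi_{N,\psi}$, is the sum of the lines $V_y$ with $C=I$.

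Conjugating such a $y$ by $\left(\begin{smallmatrix}I&X\\ 0&I\end{smallmatrix}\right)$ preserves the block $C=I$ and replaces $A$ by $A+\bar X$. Thus $N/N_1$ acts freely on these $y$, and each orbit contains exactly one block companion matrix. The $\psi$-eigenspace of $N_1$ is therefore $\bigoplus_{\nu\in N/N_1}\nu W$.

A vector in this sum with $W$-component $w$ transforms by $\psi$ under $N$ if and only if its $\nu W$-component is $\psi(\nu)^{-1}\nu w$ for every $\nu$. Hence
\[
w\longmapsto\sum_{\nu\in N/N_1}\psi(\nu)^{-1}\nu w
\]
is a linear bijection from $W$ onto $\pi_{N,\psi}$. It commutes with $H$, because $H$ normalises $N$ and $N_1$ and fixes $\psi$.
\end{proof}

\begin{theorem}\label{left}
We have $\pi_{N,\psi}\cong\tau\oplus\bigoplus_{d\in\F_q\setminus\{d_0\}}\rho_d$.
\end{theorem}

\begin{proof}
We split $W$ according to the classes $\mathcal{X}_d$ of Proposition \ref{orbits}. The diagonal blocks of $y(S,R)$ add up to $S$, so $J$ acts on $V_{y(S,R)}$ by $\phi_S$.

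The class $\mathcal{X}_{d_0}$ contains $(s,r)$, and $y(s,r)=x$ by \eqref{xmatrix}. The stabiliser of $V_x$ in $H$ is $TJ$, and $T\subset\mathcal{O}_2^\times$ acts on $V_x$ by $\theta$. So this class contributes $\tau$.

For $d\neq d_0$ and $(S,R)\in\mathcal{X}_d$, the stabiliser of $V_{y(S,R)}$ in $H$ is $ZJ$, which acts by $\theta\phi_S$. Since $S$ is non-scalar with trace $c_1$ and determinant $d$, this class contributes $\rho_d$.
\end{proof}

\section{A description of $\Pi=\Ind_T^H(\theta|_T)$}\label{Sec:5}

\begin{theorem}\label{right}
We have $\Pi\cong\tau\oplus\bigoplus_{d\in\F_q\setminus\{d_0\}}\rho_d$.
\end{theorem}

\begin{proof}
Write $\Pi=\Ind_{TJ}^HU$ with $U=\Ind_T^{TJ}\theta$. The restriction of $U$ to the abelian group $J$ is $\Ind_{T\cap J}^J\theta$. So $U$ is a direct sum of lines, one for each character $\phi_B$ of $J$ which agrees with $\phi_s$ on $T\cap J$. This condition says that $\tr(a(B-s))=0$ for all $a\in\F_{q^2}$. By \eqref{trdet}, it holds exactly when $B=s+b\sigma$ with $b\in\F_{q^2}$.

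The group $TJ$ permutes these lines through its quotient $\F_{q^2}^\times$, by the rule
\[
u(s+b\sigma)u^{-1}=s+u^{1-q}b\,\sigma .
\]
The map $u\mapsto u^{1-q}$ has kernel $\F_q^\times$, and its image is the group of elements of norm one. So the orbits are the fibres of the norm $b\mapsto b^{q+1}$, which maps $\F_{q^2}$ onto $\F_q$. By \eqref{trdet}, we have $\tr B=c_1$ and $\det B=d_0-b^{q+1}$. Thus there is exactly one orbit for each value $d\in\F_q$ of $\det B$.

For $d=d_0$ the orbit is the single line with $B=s$. By Frobenius reciprocity $T$ acts on it by $\theta$, so it contributes $\tau$ to $\Pi$. For $d\neq d_0$ we have $b\neq0$. Then $B$ is non-scalar, and its line has stabiliser $ZJ$, which acts by $\theta\phi_B$. This orbit contributes $\rho_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The decompositions in Theorems \ref{left} and \ref{right} are the same.
\end{proof}

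\begin{proof}[Proof of Theorem \ref{multone}]
By Theorem \ref{main}, it suffices to show that $\mathrm{End}_H(\Pi)$ is commutative. This is the convolution algebra of functions $\Phi\colon H\to\C$ with $\Phi(t_1gt_2)=\theta(t_1t_2)\Phi(g)$ for $t_1,t_2\in T$. In particular, each such $\Phi$ is invariant under conjugation by $T$.

The formula $(a+b\sigma)^*=a+b^\sigma\sigma$, for $a,b\in\mathfrak{O}_2$, defines an anti-automorphism of $M_2(\cO_2)$, namely the adjoint for the trace form of $\mathfrak{O}_2$. Given $g=a+b\sigma\in H$, write $b=\varpi^iu$ with $u\in T$ and $0\leq i\leq2$. Then
\[
u^{-1}gu=a+\varpi^iu^\sigma\sigma=g^* .
\]
So $\Phi(g^*)=\Phi(g)$ for all $\Phi$ and $g$. Since $*$ reverses the order of convolution, the algebra is commutative.
\end{proof}

\begin{remark}
By Frobenius reciprocity, the constituents of $\rho_d=\Ind_{ZJ}^H(\theta\phi_B)$ are precisely the irreducible representations of $H$ which have central character $\theta|_Z$ and contain $\phi_B$. So Theorems \ref{left} and \ref{multone} also recover the list of constituents in \cite[Theorem 6.9]{PP}, where $s$ is denoted by $2X_1$.
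\end{remark}

\begin{thebibliography}{99}

\bibitem{AOPS}
A.-M. Aubert, U. Onn, A. Prasad and A. Stasinski.
On cuspidal representations of general linear groups over discrete valuation rings.
\emph{Israel J. Math.} 175 (2010), 391--420. arXiv:0706.0058.

\bibitem{BKK}
K. Balasubramanian, K. Kaipa and H. Khurana.
Twisted Jacquet modules associated to maximal parabolic subgroups and cuspidal representations of $\GL(n,q)$.
arXiv:2606.22846.

\bibitem{Florentino}
C. A. A. Florentino.
Simultaneous similarity and triangularization of sets of 2 by 2 matrices.
arXiv:0809.3032.

\bibitem{Friedland}
S. Friedland.
Simultaneous similarity of matrices.
\emph{Adv. Math.} 50 (1983), 189--265.

\bibitem{GR}
S. R. Ghorpade and S. Ram.
Block companion Singer cycles, primitive recursive vector sequences, and coprime polynomial pairs over finite fields.
arXiv:1102.5335.

\bibitem{GH}
O. Gorodetsky and Z. Hazan.
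On certain degenerate Whittaker models for cuspidal representations of $\GL_{k\cdot n}(\F_q)$.
\emph{Math. Z.} 291 (2019), 609--633.

\bibitem{PP}
A. Parashar and S. P. Patel.
On degenerate Whittaker space for $\GL_4(\cO_2)$.
arXiv:2407.21165.

\bibitem{PP2}
A. Parashar and S. P. Patel.
On the degenerate Whittaker space for some induced representations of $\GL_4(\cO_2)$.
arXiv:2508.10796.

\bibitem{PS}
S. P. Patel and P. Singla.
A multiplicity one theorem for groups of type $A_n$ over discrete valuation rings.
\emph{Proc. Amer. Math. Soc.} 150 (2022).

\bibitem{Prasad}
D. Prasad.
The space of degenerate Whittaker models for general linear groups over a finite field.
\emph{Int. Math. Res. Not.} (2000), no. 11, 579--595.

\bibitem{Serre}
J.-P. Serre.
\emph{A Course in Arithmetic}.
Graduate Texts in Mathematics 7, Springer, 1973.

\end{thebibliography}

\end{document}
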